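# Pluricanonical forms on finite covers of the moduli space of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ludwig proved that pluricanonical forms on the smooth locus of the moduli space of spin curves of genus $g\ge4$ extend to a resolution. We generalise this to every finite cover of $\overline M_{g,n}$ defined by a subgroup of the mapping class group. The general theorem requires vanishing along boundary divisors of ramification index greater than two, and we show that its constant is optimal. We also show that unconditional extension fails for level-$\ell$ curves when $\ell$ is large, and for $r$-spin curves when $r=8$ or $r$ is large. This answers a question of Chiodo and Farkas in the negative.

## 1. Introduction

We work over $\mathbb C$, with $g\ge4$ throughout. Say that a normal projective variety has the *extension property* if every pluricanonical form on its smooth locus extends holomorphically to a resolution.

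### Previous results

Harris and Mumford [HM] proved the extension property for $\overline M_g$, and Logan [Lo] proved it for $\overline M_{g,n}$. Ludwig [Lu] proved it for the spin moduli spaces $\overline S_g^\pm$. It has since been established for:

- Prym curves (Farkas–Ludwig [FL]);
- curves with a point of order $\ell=3,4,6$ in the Jacobian (Chiodo–Farkas [CF]);
- Klein four-covers (Siegel [Si]) and $S_3$-covers (Galeotti [G2]);
- pointed spin curves (Farkas–Verra [FV], 2026).

For $\ell=5$ and $\ell>6$, the space $\overline R_{g,\ell}$ of level curves has additional non-canonical singularities, caused by "junior ghost" automorphisms. Chiodo and Farkas ask whether forms nevertheless extend. Galeotti [G1] describes the corresponding singularities for roots of powers of the canonical bundle, including $r$-spin curves, and leaves the same question open.

### New results

Let $\Gamma$ be a finite-index subgroup of the pure mapping class group $\mathrm{Mod}_{g,n}$. Let $\pi:X_\Gamma\to\overline M_{g,n}$ be the normalisation of $\overline M_{g,n}$ in the corresponding cover. Write
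$$\pi^*\delta=\sum_D\epsilon_D D,$$
where $\delta$ is the boundary divisor of the moduli stack. Thus $\epsilon_D$ is the ramification index along $D$.

**Theorem A.** *Let $g\ge4$ and $n\ge0$, and let $\Gamma$ be any finite-index subgroup. Let $\eta$ be an $m$-canonical form on the smooth locus of $X_\Gamma$ such that*
$$\operatorname{ord}_D\eta\ \ge\ m\left(\tfrac12\epsilon_D-1\right)$$
*for every boundary divisor with $\epsilon_D>2$. Then $\eta$ extends to any resolution.*

*In particular, $X_\Gamma$ has the extension property whenever $\Gamma$ contains the squares of all Dehn twists.*

The last assertion applies to the cover defined by any subgroup of $\mathrm{Sp}_{2g}(\mathbb F_2)$, with any number of marked points. Examples are curves with a full level-two structure and curves with any configuration of theta characteristics. The extension theorems of [HM, Lo, Lu, FL, Si, FV] are special cases.

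The remaining theorems have $n=0$. The first shows that Theorem A is sharp.

**Theorem B.** *For every $g\ge4$ and $\ell\ge3$ there is a group $\Gamma$ containing the level-$\ell$ congruence subgroup with the following property. For each $c<\frac12$, the smooth locus of $X_\Gamma$ carries an $m$-canonical form, for some $m$, which satisfies $\operatorname{ord}_D\eta\ge m(c\,\epsilon_D-1)$ for all $D$ and does not extend.*

Hence all covers dominated by the full level-$\ell$ cover have the extension property if and only if $\ell\le2$.

**Theorem C.** *For every $g\ge4$ there is $\ell_0(g)$ such that, for all $\ell\ge\ell_0(g)$, the variety $\overline R_{g,\ell}$ is of general type and does not have the extension property.*

**Theorem D.** *Let $r$ divide $2g-2$, and let $X$ be a component of the compactified moduli space of $r$-spin curves of genus $g$. The extension property fails for $X$ in each of these cases:*

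1. *$8\mid r$, $3\nmid r$, and $X$ is the even component (for example $r=8$, $g=5$);*
2. *$r\ge r_0$, where $r_0$ is an absolute constant.*

A non-canonical singularity does not by itself contradict the extension property, as $\overline M_g$ shows. We therefore construct global forms with poles on a resolution. Our constants $\ell_0(g)$ and $r_0$ are very large, and we do not decide small cases such as $\ell=5$ or $r=3$.

The proof of Theorem A is a logarithmic version of the age analysis in [HM] and [Lu]. Compensating for singularities by boundary vanishing is an idea used by Chen–Costantini–Möller [CCM]. De Preter [dP] combined it with a test curve to treat elliptic tails.

## 2. Notation

Put $\mathbf e(x)=\exp(2\pi ix)$, and write $\{x\}$ for the fractional part. The classes $\lambda,\delta,\psi$ and the canonical class $K$ are taken on the stack. By [HM],
$$K+\delta=13\lambda-\delta+\psi .$$

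A *chart* at a stable curve $C$ is its Kuranishi space, with coordinates $(t_e,z)$, where $t_e$ smooths the node $e$. Locally, $X=X_\Gamma$ is a finite quotient of a polydisc with coordinates $(t_e^{1/k},z)$. In particular it is $\mathbb Q$-factorial.

An essential simple closed curve $\gamma$ determines a boundary divisor of $X$. We use curves, nodes and divisors interchangeably as subscripts. The number $\epsilon_\gamma$ is the least $k>0$ such that the power $T_\gamma^k$ of the Dehn twist lies in $\Gamma$. If $\gamma$ bounds an unmarked torus, we allow $k\in\frac12\mathbb Z$, with $T_\gamma^{1/2}$ the elliptic involution.

Write an $m$-canonical form in a chart as $\eta=f\cdot(\bigwedge dt_e/t_e\wedge dz)^m$. Let $m\nu_e$ be the order of the Puiseux series $f$ in $t_e$. Then
$$\operatorname{ord}_D\eta=m(\epsilon_D\nu_D-1).\tag{2.1}$$

The *age* of a finite-order linear map with eigenvalues $\mathbf e(a_i)$, $0\le a_i<1$, is $\sum a_i$. We use the following result.

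**Fact** ([HM, §1, first Proposition]). *Suppose a non-trivial automorphism of a smooth curve of genus at least $2$ has age less than $1$ on quadratic differentials. Then it is a hyperelliptic involution in genus $2$ or $3$, or a bielliptic involution in genus $2$.*

Of these, only the genus-two hyperelliptic involution acts trivially. The Fact also shows that, for $g\ge4$, the map from Teichmüller space to $X$ is unramified in codimension one.

## 3. Proof of Theorem A

By (2.1), the hypothesis says that $\nu_\gamma\ge\max(\frac12,1/\epsilon_\gamma)$ for all $\gamma$.

**Lemma 3.1.** *If $\gamma$ bounds an unmarked torus, then $\nu_\gamma\ge4$.*

*Proof.* Attach a general pencil of plane cubics, at a base point, to a fixed general pointed curve of genus $g-1$. On this family $\lambda=1$, $\psi=0$, $\delta_{\rm irr}=12$ and $\delta_{1,\emptyset}=-1$. Hence $K+\delta=2$.

Let $R$ be a curve in $D_\gamma$ lying over this family. We have
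$$m\pi^*(K+\delta)\sim_{\mathbb Q} Z+m\sum\nu_D\epsilon_DD,$$
where $Z$ is effective and has no boundary components. By generality, $R\not\subset Z$. Each curve in the family has just one separating node, so every other boundary divisor meeting $R$ lies over $\Delta_{\rm irr}$. Intersecting with $R$ gives $0\le 2-\frac12\cdot12+\nu_\gamma$. ∎

### Reduction to an inequality

Let $E$ be a prime divisor on a resolution of $X$. Choose coordinates $(u,w)$ at a general point of $E=\{u=0\}$, so that the locus $u\ne0$ parametrises smooth curves without automorphisms. Let $C$ be the stable pointed curve at the origin.

The loop around $E$ determines an element $\sigma\in\operatorname{Aut}(C)$, of order $N$ say. After the base change $u=s^N$ we obtain a holomorphic map $h$ to the chart at $C$ with
$$h(\mathbf e(1/N)s,w)=\sigma h(s,w),\qquad h^*t_e=u^{v_e}\cdot\text{unit},\quad v_e>0.$$
This has two consequences.

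**(V1)** We have $v_{\sigma e}=v_e$. If $\sigma^k$ fixes $e$ and multiplies $t_e$ by $\mathbf e(a)$, then $kv_e\equiv a \pmod 1$. In particular, if $\sigma$ fixes both branches at $e$ and rotates them by $\mathbf e(\theta)$ and $\mathbf e(\theta')$, then $v_e\equiv\theta+\theta'$.

**(V2)** If $e$ is the only node, then $\nu_ev_e\ge1/N$. Indeed, the monodromy around $s=0$ is $T_e^{Nv_e}$ and lies in $\Gamma$, so $\epsilon_e\le Nv_e$.

Let $A$ be the age of $\sigma$ on the logarithmic cotangent space of the chart. The pullback of a logarithmic eigenform with eigenvalue $\mathbf e(a)$, $0\le a<1$, has coefficients divisible by $u^a$ in the frame $du/u,\,dw$. Therefore
$$\operatorname{ord}_E\eta\ge m(W-1),\qquad W:=A+\sum_e\nu_ev_e .$$

If $C$ is smooth and $\sigma=1$, then $\eta$ is clearly regular along $E$. If $C$ is smooth and $\sigma\ne1$, the Fact gives $W\ge1$. We now assume that $C$ is singular and $W<1$, and derive a contradiction.

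Let $C_j$ be the normalised components of $C$, and let $\Sigma_j\neq\emptyset$ be their sets of special points. The logarithmic cotangent space is an extension of the permutation representation on the nodes by $\bigoplus_jH^0(K_{C_j}^2(\Sigma_j))$. A cyclic permutation of $k$ subspaces of dimension $b$ contributes at least $b(k-1)/2$ to $A$. So $\sigma$ fixes all nodes, except possibly for one exchanged pair, which contributes $\frac12$ to $A$.

Note also that any node with $v_e\in\mathbb Z$ contributes $\nu_ev_e\ge\frac12$ to $W$.

### Step 1: every component is fixed

Suppose $C_j$ has an orbit of length $k\ge2$. Then it carries no markings. Any fixed node on it joins it to $\sigma C_j$ and forces $k=2$.

If $(C_j,\Sigma_j)$ has moduli, then it has exactly one modulus, $k=2$, and no nodes are exchanged. So $C=C_j\cup\sigma C_j$ has genus $2$ or $3$, which is excluded.

Otherwise $C_j$ is a three-pointed line. Its orbit carries at least six branches, so one of them belongs to a fixed node $e$, and $k=2$. If all nodes are fixed, then $g=2$. So there is an exchanged pair.

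If $\sigma^2$ is trivial on $C_j$, then $v_e\in\mathbb Z$ and $W\ge1$. If not, $\sigma^2$ swaps the other two special points. The remaining four branches on $C_j\cup\sigma C_j$ then form one orbit, so they are the branches of the exchanged pair. Again $g=2$.

### Ages on a single component

Let $\sigma_j$ be the automorphism induced on $C_j$, and let $A_j<1$ be its age on $H^0(K_{C_j}^2(\Sigma_j))$. Suppose $\sigma_j\ne1$.

**(a)** Let $g(C_j)\ge2$. By the Fact, $\sigma_j$ is an involution. The polar parts along each orbit in $\Sigma_j$ contribute $\frac12$. So $\sigma_j$ is a genus-two hyperelliptic involution, $\Sigma_j$ is one orbit, and $A_j=\frac12$.

**(b)** Let $g(C_j)=1$ and $\sigma_j^*dz=\mathbf e(\theta)dz$, with $0\le\theta<1$. Polar parts are constrained only by the residue theorem, so
$$A_j=\{2\theta\}-\theta+\sum_{\text{orbits }O\subset\Sigma_j}\ \sum_{i=0}^{|O|-1}\{\theta+i/|O|\}.$$

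**(c)** Let $g(C_j)=0$. If $\Sigma_j$ contains an orbit of length $4$, the differential $dz^2/(z^4-1)$ gives $A_j\ge\frac12$. If it contains an orbit of length $2$, then $\sigma_j$ is an involution. If it also contains both fixed points, then $dz^2/(z(z^2-1))$ gives $A_j\ge\frac12$.

**(d)** Suppose $\sigma_j^2\ne1$. If $\Sigma_j$ contains an orbit of length $2$ or $4$, then $A_j\ge\frac12$. It cannot contain both an orbit of length $2$ and another orbit.

To prove (d), we need only consider genus one. An orbit of length $2$ forces order $4$ or $6$. In order $6$, we get $A_j\ge\{2\theta\}+\{\theta+\frac12\}=1$. In order $4$, we have $\{2\theta\}=\frac12$, and with a second orbit $A_j\ge\{\theta+\frac12\}+\theta=1$. An orbit of length $4$ forces $\theta\in\{\frac14,\frac34\}$ or a translation of order $4$, and (b) gives $A_j\ge\frac12$.

### Step 2: every node is fixed

Suppose $e$ and $e'$ are exchanged. Then all $A_j<\frac12$. By (d), $\sigma^2$ is trivial on the components through $e$, so $2v_e\in\mathbb Z$. Hence $W\ge\frac12+\frac12(v_e+v_{e'})\ge1$.

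### Step 3: the possible non-trivial components

Suppose $\sigma$ swaps the two branches of a node $e$ on $C_j$. The set $\Sigma_j$ has another orbit, since otherwise $g(C_j)=g-1\ge3$, contrary to (a). By (d), $\sigma_j$ is an involution, so $v_e\in\mathbb Z$.

Therefore $e$ is the only node with swapped branches, and $A_j<\frac12$. By (a)–(c), $C_j$ is rational with exactly one further special point. So it is a nodal elliptic tail.

On every other component all special points are fixed. By (a) and (b), a component with $\sigma_j\ne1$ has one of the following two types. Here $\mathbf e(\theta)$, with $0<\theta<1$, is the rotation at its fixed special points.

- **Type I.** It is an unmarked elliptic tail, smooth or nodal. Here $\theta\in\frac14\mathbb Z\cup\frac16\mathbb Z$ and $A_j=\{2\theta\}$.
- **Type II.** It has genus $1$ and two special points, with $\theta\in\{\frac12,\frac14\}$, or genus $2$ and one special point, with $\theta=\frac12$. Here $A_j=1-\theta\ge\frac12$.

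### Step 4: conclusion

Suppose a tail of type I meets a component on which $\sigma$ is trivial. Lemma 3.1 gives $W\ge\{2\theta\}+4\theta\ge1$. Two tails cannot meet, since $g\ge4$. So if $\sigma\ne1$, there is a component $C_j$ of type II, and it is unique.

The component $C_j$ has no self-node, since $g\ge4$. Each node on it contributes at least $\theta/2$ to $W$:

- if the neighbour is acted on trivially, then $v_e\ge\theta$;
- if the neighbour has type I, then $v_e\ge\frac1{12}$, so $\nu_ev_e\ge\frac13$.

As $A_j=1-\theta$, there is exactly one node $e$ on $C_j$. The neighbour is not a tail, since $g\ge4$. Thus $\sigma$ is trivial on all other components, and $N=1/\theta$. Any further node would contribute at least $\frac12$, so $e$ is the only node. Now (V2) gives $W\ge(1-\theta)+\theta=1$.

Finally suppose $\sigma=1$. Then all $v_e$ are integers. If there are two nodes, $W\ge1$. If there is one, (V2) gives $W\ge1$. This proves Theorem A. ∎

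## 4. Constructing forms that do not extend

From now on $n=0$. A *modular form* $F$ of weight $k\in\mathbb Q$ for $\Gamma$ means a formal root of a non-zero algebraic section $F^m$ of $\lambda^{km}$ over the interior of $X_\Gamma$. Orders of $F$ are those of $F^m$ divided by $m$.

We write $\operatorname{ord}_\gamma F$ for the order in $t_\gamma$, computed in a local frame of $\lambda$. For weights $v_e\ge0$ in a chart, $v(F)$ is the least value of $\sum v_ea_e$ over the monomials $\prod t_e^{a_e}$ that occur, with the same normalisation.

The *test curve* is a general curve $C=C_0\cup\mathbb P^1$, where $C_0$ has genus $g-2$ and meets $\mathbb P^1$ in three points $q_1,q_2,q_3$. Its vanishing cycles $\gamma_1,\gamma_2,\gamma_3$ bound a pair of pants with connected complement, and we orient them as the boundary of the pants. Any such triple of curves arises at some point of $X_\Gamma$ over $C$.

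For $v\in\mathbb Z_{\ge0}^3$, put $T^v=\prod T_{\gamma_e}^{v_e}$ and $|v|=\sum v_e$. The multitwists $T^v\in\Gamma$ with $\sum v_e/\epsilon_e<1$ play the role of the junior ghosts of [CF].

**Lemma 4.1.** *Suppose $T^v\in\Gamma$ with $v\ne0$. Let $F$ have weight at most $13$ and satisfy:*

- *$\operatorname{ord}_\gamma F\ge1+1/\epsilon_\gamma$ for non-separating $\gamma$;*
- *$\operatorname{ord}_\gamma F\ge3$ for separating $\gamma$;*
- *$v(F)<1+|v|$.*

*Then the smooth locus of $X_\Gamma$ carries a pluricanonical form that does not extend and has $\nu_\gamma\ge\operatorname{ord}_\gamma F-1$ for all $\gamma$.*

*Proof.* The class $\lambda$ is semiample on $\overline M_g$. Multiplying $F$ by a root of a section that does not vanish at $C$, we may assume the weight is $13$. Since $K+\delta=13\lambda-\delta$, a power $F^m$ is an $m$-canonical form $\eta$ with $\nu_\gamma=\operatorname{ord}_\gamma F-1$. By (2.1), and because $\epsilon_\gamma\ge\frac12$, it is regular on the smooth locus.

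Say $v_1>0$. Map a polydisc to the chart by
$$t_1=u^{v_1},\qquad t_2=u^{v_2}w_2,\qquad t_3=u^{v_3}w_3,$$
with $(w_2,w_3,z)$ near a general point. The monodromy around $u=0$ is $T^v\in\Gamma$, so the map lifts to $X_\Gamma$. It therefore lifts to a resolution outside codimension two. The pullback of $\eta$ has order $m(v(F)-|v|-1)<0$ along $u=0$, so $\eta$ does not extend. ∎

We use the theta constants
$$\vartheta[a,b](\tau)=\sum_{k\in\mathbb Z^g+a}\mathbf e\big(\tfrac12k^t\tau k+k^tb\big).$$
Choose a symplectic basis whose $A$-cycles span a lattice containing the classes $c_e\in\mathbb Z^g$ of the vanishing cycles. The period matrix in a chart is then
$$\tau=\sum_e\frac{\log t_e}{2\pi i}\,c_ec_e^t+(\text{holomorphic}).$$
Consequently
$$\mathbf e(\tfrac12k^t\tau k)=\text{unit}\cdot\prod_e t_e^{(k\cdot c_e)^2/2}.\tag{4.1}$$
For the test curve we take $\gamma_1=A_1$ and $\gamma_2=A_2$, so $c_3=-c_1-c_2$.

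**Lemma 4.2.** *There is a modular form $\Xi$ for $\mathrm{Mod}_g$ of weight $8+2^{3-g}$, with order at least $1$ at non-separating curves and at least $\frac72$ at separating curves. At the test curve, $\Xi=t_1t_2t_3\cdot$unit.*

*Proof.* Let $\chi$ be Igusa's product of the $2^{g-1}(2^g+1)$ even theta constants, each of weight $\frac12$. Put $\Xi=\chi^{1/2^{2g-5}}$.

For a non-separating class $c$, exactly $2^{2g-2}$ even characteristics have $a\cdot c\notin\mathbb Z$. By (4.1), each has order at least $\frac18$.

At a separating node of type $(i,g-i)$, the characteristics that are odd on both sides have order at least $1$. There are $2^{g-2}(2^i-1)(2^{g-i}-1)\ge\frac72\cdot2^{2g-5}$ of them.

Now consider the test curve. Let $\tau'$ be the period matrix of $C_0$, and let $[a',b']$ consist of the last $g-2$ entries of an even characteristic. Every theta characteristic on the general curve $C_0$ has $h^0\le1$ (see [Te]). So the theta function $\vartheta[a',b'](\tau',\cdot)$ is non-zero at the origin if it is even, and vanishes simply there if it is odd.

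If $a_1=a_2=0$, the value of $\vartheta[a,b]$ at $t=0$ is the even constant $\vartheta[a',b'](\tau',0)\ne0$.

Otherwise exactly two of the numbers $a\cdot c_e$ are non-integral, say for $e=i,j$. Every term of the series is then divisible by $(t_it_j)^{1/8}$. This monomial arises from two opposite values of $(k_1,k_2)$, which contribute equally because $[a,b]$ is even. Its coefficient is thus a non-zero multiple of
$$\vartheta[a',b']\Big(\tau',\tfrac12\textstyle\int_{q_i}^{q_j}\Big).$$
This is not identically zero in $(q_i,q_j)$: let $q_j\to q_i$ and use that the canonical image of $C_0$ lies in no hyperplane. Multiplying the factors proves the last assertion. ∎

### Proof of Theorem B

Let $v=(1,1,0)$, and let $\Gamma$ be generated by $T^v$ and the level-$\ell$ subgroup. On $H_1$ with coefficients in $\mathbb Z/\ell$, the image of $(T^v)^j-1$ is non-cyclic unless $\ell\mid j$. The image of $T_\gamma^k-1$ is always cyclic. Hence $\epsilon_\gamma=\ell$ for all non-separating $\gamma$.

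Increasing $c$, we may take it rational with $1/\ell\le c<\frac12$. The form $F=\Xi^{1+c}$ has weight less than $\frac32\cdot\frac{17}2<13$, and $v(F)=2+2c<3$. Apply Lemma 4.1 and (2.1). ∎

### A uniform positivity lemma

In Theorems C and D many different ramification indices occur. The next lemma lets us treat all the large ones at once. It uses semipositivity for weighted pointed curves, in the spirit of Hassett [Ha]. Put $\kappa=12\lambda-\delta$, which is ample on $\overline M_g$ [CH].

**Lemma 4.3.** *For every $\Gamma$ and all rational $b_D\in[0,\frac19]$, the class $\pi^*\kappa+\sum b_D\epsilon_DD$ is nef.*

*Proof.* Take a complete curve $R\to X_\Gamma$. After finite base change, normalise the associated stable family along its persistent nodes. This gives stable pointed families $(S_j,\Sigma_j)$ over $R$ with smooth general fibres.

Put $\psi_j=-\Sigma_j^2\ge0$ and $\kappa_j=(\omega_{S_j/R}+\Sigma_j)^2$. Then $\kappa\cdot R=\sum\kappa_j$. Locally, $\sum b_D\epsilon_DD=\sum b_e\operatorname{div}(t_e)$. A persistent node contributes $b_e$ times the sum of the self-intersections of its two sections, each of which is non-positive. Other nodes contribute non-negatively. So it suffices to prove $\kappa_j\ge\psi_j/9$.

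Drop the index and put $H=\omega+\frac23\Sigma$. Then $H^2=\kappa-\psi/9$, so it is enough to show that $H$ is nef. It is non-negative on the marked sections and, by stability, on fibre components.

It remains to write $H$ as a nef class plus an effective divisor supported on those curves. In positive genus, $\omega$ is the pullback of the nef dualising sheaf of the relatively minimal model plus an effective vertical divisor. In genus zero, $\omega+s+s'$ is equivalent to an effective vertical divisor for any two marked sections $s,s'$. Averaging over pairs gives the same for $\omega+\frac2k\Sigma$, where $k\ge3$ is the number of sections. ∎

**Proposition 4.4.** *Suppose $T^v\in\Gamma$ with $v\ne0$. Suppose there is a modular form $\Psi$ of weight at most $\frac{13}3-7\cdot2^{-g}$ such that:*

1. *$\operatorname{ord}_\gamma\Psi\ge0$ for all $\gamma$;*
2. *$\operatorname{ord}_\gamma\Psi\ge1/\epsilon_\gamma$ for non-separating $\gamma$ with $\epsilon_\gamma<72$;*
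3. *$v(\Psi)+\sum_e v_e/\epsilon_e<1$.*

*Then $X_\Gamma$ does not have the extension property.*

*Proof.* Put $a_D=\min(1/\epsilon_D,\frac1{72})$. By Lemma 4.3, the class
$$\tfrac53\pi^*\lambda-\sum(\tfrac18+a_D)\epsilon_DD=\tfrac1{72}\pi^*\kappa+\Big(\tfrac18\pi^*\kappa+\sum(\tfrac1{72}-a_D)\epsilon_DD\Big)$$
is ample. Choose a section of a multiple that does not vanish at the chosen point over $C$. It gives a modular form $G$ of weight $\frac53$ with $\operatorname{ord}_\gamma G\ge\frac18+a_\gamma$ and $v(G)=\sum v_e(\frac18+a_e)$. The product $F=\Xi^{7/8}G\Psi$ satisfies the hypotheses of Lemma 4.1. ∎

## 5. Level curves: proof of Theorem C

Here $\Gamma$ is the stabiliser of a homomorphism $\xi:H_1(\mathbb Z)\to\mathbb Q/\mathbb Z$ of order $\ell$. All such homomorphisms lie in one mapping class group orbit. For non-separating $\gamma$, the index $\epsilon_\gamma$ is the order of $\xi(\gamma)$. Since $\sum[\gamma_e]=0$, we have $T^v\in\Gamma$ whenever $v_e\xi(\gamma_e)$ is independent of $e$.

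Represent $\xi$ by a torsion point $\tau x+y$, with $x_i=\xi(A_i)$. In this section $g$ is fixed, $N=72!$, and $\ell\to\infty$.

### The multitwist

Put $U=\lfloor\sqrt\ell\rfloor+1$ and $V=\lfloor\sqrt{U^2-\ell-1}\rfloor$. Let $P=U-V$, $P'=U+V$ and $a=PP'-\ell$. Then
$$P,\,P'\sim\sqrt\ell,\qquad 1\le a\le2V+1=O(\ell^{1/4}).$$
Choose
$$\big(\xi(\gamma_1),\xi(\gamma_2),\xi(\gamma_3)\big)=\tfrac1\ell(1,\,-P,\,P-1),\qquad v=\big(a(P-1),\ P'-a,\ a\big).$$
All three products $v_e\xi(\gamma_e)$ equal $a(P-1)/\ell$ modulo $1$, so $T^v\in\Gamma$.

We have $\epsilon_1=\ell$ and $\epsilon_3\ge\ell/P$. Also $\epsilon_2\ge\ell/a$, because $\gcd(P,\ell)$ divides $a$. Hence
$$|v|=O(\ell^{3/4}),\qquad\sum v_e/\epsilon_e=O(\ell^{-1/4}).\tag{5.1}$$

We have now fixed $x_1=1/\ell$ and $x_2=-P/\ell$. For $i\ge3$, let $x_i$ be a multiple of $1/\ell$ nearest to $(4N)^{2-i}$. Take $y=0$. Put $\mathcal B=(\frac1N\mathbb Z/\mathbb Z)^g$.

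**Claim.** *For each $\beta\in\mathcal B$ there is an integer $j_\beta$ such that $\beta+j_\beta x$ has a representative $d_\beta\in\mathbb R^g$ whose first two coordinates are $O(\ell^{-1/2})$ and whose other coordinates have absolute value less than $1/(2N)$.*

*Proof.* First choose $j$ so that the first coordinate is at most $1/\ell$ in absolute value. Next change $j$ by at most $\ell/P+1$ to make the second coordinate at most $P/\ell$ in absolute value. This moves the first by $O(\ell^{-1/2})$.

Finally change $j$ by less than $(4N)^{g-2}$. Choosing the digits of this change in base $4N$, we make the remaining coordinates at most $1/(4N)+O(1/\ell)$ in absolute value. The first two move by $O(\ell^{-1/2})$. ∎

### A determinant of theta functions

For $\beta\in\mathcal B$, consider the theta functions of order $N$, evaluated at $\tau x+y$:
$$\vartheta_\beta(\tau;x,y)=\sum_{k\in\mathbb Z^g+\beta+x}\mathbf e\big(\tfrac N2k^t\tau k+Nk^ty\big).$$
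Because $N$ is even, the classical transformation formula [Ig, Ch. II] takes the following form. Let $S=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\mathrm{Sp}_{2g}(\mathbb Z)$ act on $\tau$ and linearly on $(x,y)$. The vector $(\vartheta_\beta)_\beta$ is then multiplied by three factors: $\det(C\tau+D)^{1/2}$, a unitary matrix depending only on $S$, and a scalar of modulus one independent of $\tau$. An integral translation of $(x,y)$ multiplies the vector by such a scalar.

It follows that
$$\Phi(\tau)=\det\big(\vartheta_\beta(\tau;j_{\beta'}x,j_{\beta'}y)\big)_{\beta,\beta'\in\mathcal B}$$
is a Siegel modular form of weight $N^g/2$, with a character, for the stabiliser of $\xi$. The character has finite order, since finite-index subgroups of $\mathrm{Sp}_{2g}(\mathbb Z)$ have finite abelianisation. Up to a constant, $\Phi$ is given by the same formula in every symplectic basis. By (4.1), all its boundary orders are non-negative.

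*Lower bound.* Suppose $\gamma$ is non-separating and $\xi(\gamma)$ has order $q<72$. Use a basis with $A_1=\gamma$. Every entry of row $\beta$ has order at least $\frac N2\operatorname{dist}(\beta_1,\frac1q\mathbb Z)^2$.

Since $2q\mid N$, this squared distance is convex on each interval $[i/N,(i+1)/N]$. Its mean over $\beta_1$ is therefore at least its integral, which is $1/(12q^2)$. Thus
$$\operatorname{ord}_\gamma\Phi\ge\frac{N^{g+1}}{24q^2}.\tag{5.2}$$

*Upper bound.* Return to the original basis, and degenerate the test curve further by pinching $A_3,\dots,A_g$. Let $v'$ extend $v$ by giving the new nodes a weight $\rho>0$. Put
$$Q(k)=v_1k_1^2+v_2k_2^2+v_3(k_1+k_2)^2,\qquad Q'(k)=Q(k)+\rho\sum_{i\ge3}k_i^2.$$
By (4.1), the term indexed by $k$ has $v'$-order $\frac N2Q'(k)$.

The Claim and (5.1) give $Q(d_\beta)=O(\ell^{-1/4})$. On the other hand, $Q\ge N^{-2}$ on non-zero vectors of $\frac1N\mathbb Z^2$. So for large $\ell$, the vector $d_\beta$ is the unique minimiser of $Q'$ on $\frac1N\mathbb Z^g+j_\beta x$.

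In each column, the diagonal entry therefore has strictly smaller order than all the others. Hence $\Phi\ne0$ on Teichmüller space, and $v'(\Phi)=\frac N2\sum_\beta Q'(d_\beta)$. This chart contains general test curves, and $v(\Phi)\le v'(\Phi)$ because all exponents are non-negative. Letting $\rho\to0$ gives $v(\Phi)=O(\ell^{-1/4})$.

### Conclusion

Put $\Psi=\Phi^{1728/N^{g+1}}$. Its weight is $864/N$. By (5.2), it has order at least $72/q^2\ge1/q$ at non-separating curves with $\epsilon_\gamma=q<72$. By (5.1) and the upper bound, Proposition 4.4 applies for large $\ell$. So the extension property fails.

For general type, consider $F=\Xi^{3/2}\Psi$. It has weight $k<13$, and $\operatorname{ord}_\gamma F-1\ge\max(\frac12,1/\epsilon_\gamma)$ for all $\gamma$. By Theorem A, for sufficiently divisible $m$ all the $m$-canonical forms in
$$F^m\cdot H^0\big(\overline M_g,(13-k)m\lambda\big)$$
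extend to a resolution. Since $\lambda$ is big, the resolution is of general type. ∎

## 6. Higher spin curves: proof of Theorem D

Now $\Gamma$ is the stabiliser of an $r$-spin structure $L$, so $L^r\cong\omega$. Let $\gamma$ be the oriented core of an annulus with coordinate $x$. A trivialising section of $L$ on the annulus has $r$-th power $f\,dx/x$. Let $M(\gamma)\in\mathbb Z/r$ be the winding number of $f$ along $\gamma$.

We use the following standard facts (see [CS, §2] and [RW, §2]).

- $M(T_\gamma\gamma')=M(\gamma')+\langle\gamma',\gamma\rangle M(\gamma)$.
- The values of $M$ on the oriented boundary of a pair of pants sum to $-1$.
- The values of $M$ on a geometric symplectic basis determine $L$ and may be prescribed freely.
- There is one orbit of $r$-spin structures for odd $r$. For even $r$ there are two, distinguished by the parity of $L^{r/2}$.

Thus $\epsilon_\gamma=r/\gcd(r,M(\gamma))$ for non-separating $\gamma$. Write $M_e=M(\gamma_e)$. Every triple $(M_e)$ with sum $-1$ occurs on each component $X$, since the parity can be adjusted on another handle. Finally, $T^v\in\Gamma$ whenever $v_eM_e$ is independent of $e$ modulo $r$.

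### Proof of part (1)

Take all $M_e=-1/3\in\mathbb Z/r$, and take $v=(1,1,1)$. Let $\vartheta=\vartheta[a,b]$ be the theta constant of the even theta characteristic $L^{r/2}$.

For non-separating $\gamma$, we have $a\cdot c_\gamma\notin\mathbb Z$ exactly when $T_\gamma$ fixes the characteristic, that is, when $M(\gamma)$ is even. In that case $\operatorname{ord}_\gamma\vartheta\ge\frac18$. The $M_e$ are odd, so the proof of Lemma 4.2 shows that $\vartheta$ is a unit at the test curve.

Put $F=\Xi^{9/8}\vartheta^7$. Its weight is $\frac{25}2+9\cdot2^{-g}<13$, since $g\ge5$. If $M(\gamma)$ is even, then $\operatorname{ord}_\gamma F\ge2$. If $M(\gamma)$ is odd, then $\epsilon_\gamma\ge8$ and $\operatorname{ord}_\gamma F\ge\frac98$. The orders at separating curves exceed $3$, and $v(F)=\frac{27}8<4$. Lemma 4.1 applies. ∎

For part (2) we need a substitute for the theta constant.

**Lemma 6.1.** *Let $j$ be an integer with $r/2<j<r$, and put $\alpha=j/r-\frac12$. Suppose the $M_e$ are represented by distinct odd integers with sum $-1$, and that $|M_e|\le P$ with $\alpha P<\frac12$. Then there is a modular form $\Theta$ of weight at most $\frac12+15\alpha$ such that:*

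1. *$\operatorname{ord}_\gamma\Theta\ge0$ for all $\gamma$;*
2. *$\operatorname{ord}_\gamma\Theta\ge\frac18$ if $\gamma$ is non-separating and $r\mid jM(\gamma)$;*
3. *$v(\Theta)\le(9\alpha+\frac32\alpha^2P^2)\max_e v_e$ for all $v$.*

*Proof.* **Construction.** Put $d=2g-2$ and $h=\alpha d$, a positive integer. On the universal curve over $\overline M_g$, the class $\omega$ is nef and relatively ample, so $\omega+\kappa/d$ is ample. Choose general members $W_1,\dots,W_h$ of a very ample multiple.

Let $\mathcal U$ be the open substack of $\overline{\mathcal M}_g$ over which the $W_s$ are finite and avoid the nodes. Its complement has codimension at least two. It contains the test curve, over which the $W_s$ are étale.

The fibre product $W$ of the $W_s$ is finite and flat over $\mathcal U$, and carries sections $p_1,\dots,p_h$ of the universal curve. Write $\mathbb E$ for push-forward from $W$ divided by the degree. Using the Deligne pairing, put
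$$B=\alpha\omega-\sum p_s,\qquad \mathcal H=-\lambda+\tfrac18\kappa-\tfrac12\langle B,B\rangle.$$

The bundle $A=L^j(-\sum p_s)$ has degree $g-1$, and rationally $A=\frac12\omega+B$. Deligne's Riemann–Roch isomorphism for nodal families [ACG, Ch. XIII, §5] is
$$\det Rf_*A\cong\lambda+\tfrac12\langle A,A-\omega\rangle.$$
It identifies the canonical theta section of $(\det Rf_*A)^{-1}$ with a section of $\mathcal H$ over the interior. This section vanishes exactly where $h^0(A)>0$. Let $\Theta$ be its norm from $W$, raised to the power $1/\deg W$. We show below that it is non-zero.

To find its weight, write $B=-\sum b_s$ with $b_s=p_s-\omega/d$. The average of $b_s$ is pulled back from the base, so $\mathbb E\langle b_s,b_{s'}\rangle=0$ for $s\ne s'$. Also $\mathbb E\langle p_s,\omega\rangle=2\kappa/d$, which gives
$$\mathbb E\langle b_s,b_s\rangle=-\Big(\frac2d+\frac3{d^2}\Big)\kappa.$$
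With $\alpha'=\alpha(1+\frac3{2d})\le\frac54\alpha$, we obtain
$$\mathbb E\mathcal H=(\tfrac12+12\alpha')\lambda-(\tfrac18+\alpha')\delta.\tag{6.1}$$
The section extends over the omitted codimension-two locus of the interior. This gives the stated weight.

**Orders along arcs.** Take an arc in $\mathcal U$ on which each $t_e$ has order one. After base change, $W$ splits into sections, and $L^j$ extends to a line bundle on the regular semistable model. Rationally this extension equals $\frac jr\omega+Z$, with $Z$ a vertical $\mathbb Q$-divisor.

Divide all orders and intersection numbers by the degree of the base change. Then $Z$ is a continuous piecewise linear function on the dual graph of the stable fibre, whose edges have length one. We have $Z^2=-\int (Z')^2$. The degree of $\mathcal O(Z)$ on a component is the sum of the outgoing slopes.

By the definition of $M$, the slopes along an edge with vanishing cycle $\gamma$ are congruent to $\pm jM(\gamma)/r$ modulo $1$, with sign determined by the orientation. For the test curve, the slopes leading away from $\mathbb P^1$ are congruent to $jM_e/r$. By further base change and twisting by vertical divisors, we can realise any function with these slope classes and rational break points, up to a constant.

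Let $\mathcal A=\frac12\omega+B+Z$ be the resulting extension of $A$. Its theta section is regular. Deligne's isomorphism therefore shows that our section of $\mathcal H$ has order at least
$$Z\cdot B+\tfrac12Z^2,\tag{6.2}$$
with equality if $\mathcal A$ has no sections on the central fibre. By (6.1), the order of $\Theta$ along the arc is the mean of these orders, plus $\frac18+\alpha'$ for each node.

At a single non-separating node, take $Z$ with slopes $y$ and $y-1$, where $y\in[0,1)$ represents the slope class. Then $Z\cdot B=0$, and (6.2) equals $-y(1-y)/2\ge-\frac18$. It is zero when $y=0$.

At a single separating node, take $Z$ linear with slope $z$. Let $\mu$ be the degree of $B$ on the terminal component, and choose $z$ with $|z-\mu|\le\frac12$. Then (6.2) equals $\mu z-z^2/2\ge-\frac18$. This proves (1) and (2).

**The test curve.** Fix a tuple $(p_s)$ over $C$ with exactly $i$ points on $\mathbb P^1$. Choose rational numbers $k_e$ such that
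$$k_e\equiv\alpha M_e \pmod 1,\qquad\sum k_e=i-\alpha,\qquad\max k_e-\min k_e<1.$$
To do so, start with the distinct numbers $\alpha M_e$ and add $1$ to the current smallest, $i$ times.

Choose a rational $z$ with $|z-k_e|<\frac12$ for all $e$. Define $Z$ to be $0$ at $\mathbb P^1$. On the edge $e$, give it slope $k_e-\frac12$ for a length $k_e+\frac12-z$, and slope $k_e+\frac12$ afterwards. These slopes are allowed because $M_e$ is odd. Along every edge, $Z$ reaches the value $z$ at $C_0$. Direct computation gives
$$Z\cdot B=z\sum k_e,\qquad Z^2=-\sum\big(\tfrac14-k_e^2+2zk_e\big).$$
So (6.2) equals $\sum(k_e^2/2-\frac18)$.

The bundle $\mathcal A$ has degree $-1$ on $\mathbb P^1$. On each exceptional chain it has degree $1$ on one component and degree $0$ on the others. Its restriction $A_0$ to $C_0$ has degree $g_0-1$, where $g_0=g-2$. So it has no sections on the central fibre provided $h^0(A_0)=0$.

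We check this vanishing for general $C_0$ with its $n_0=3+h-i$ points $q_e$ and $p_s$. For integers $m_e$ depending only on $i$,
$$A_0^r\cong K_{C_0}^j\Big(\sum m_eq_e-r\sum_{p_s\in C_0}p_s\Big).$$
If $A_0=\mathcal O(E)$ with $E$ effective, then $C_0$ carries a $j$-differential whose divisor is supported on these points and on $E$. Mark all $n_1\le n_0+g_0-1$ points involved.

By [Sc, Theorem 1.1], the locus in $M_{g_0,n_1}$ of divisors of $j$-differentials of a given type has dimension $2g_0-3+n_1$. The only exceptions have dimension one greater, and occur when all orders are non-negative multiples of $j$.

To dominate $M_{g_0,n_0}$, the locus would have to be exceptional, with $n_1=n_0+g_0-1$. Then $E\ne0$ would be reduced and disjoint from the other points, forcing $j\mid r$. This is impossible, as $r/2<j<r$.

Hence $h^0(A_0)=0$ for a general configuration. Since $C$ and the $W_s$ are general, this holds for every tuple over $C$. In particular $\Theta\ne0$, and its order along the arc is
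$$3\alpha'+\tfrac12\,\mathbb E\sum k_e^2.$$

If $i=0$, then $\sum k_e^2\le3\alpha^2P^2$. If $i\ge1$, then $|k_e|\le i/3+1$, so $\sum k_e^2\le6i^2$. A fraction $1/d$ of the points of each $W_s$ over $C$ lies on $\mathbb P^1$. So $i$ is binomially distributed with mean $\alpha$, and $\mathbb E\,i^2\le\alpha+\alpha^2$.

The order along the arc is thus at most $9\alpha+\frac32\alpha^2P^2$. Some monomial of $\Theta$ has total degree at most this number, and all exponents are non-negative. This proves (3). ∎

### Proof of part (2)

Let $r\to\infty$. All estimates below are independent of $g$.

Let $j$ be the least multiple of $72!$ exceeding $r/2$, so that $\alpha=O(1/r)$. The first three odd integers exceeding $r^{1/3}$ are pairwise coprime, so one of them, $P$, does not divide $r$. Choose $a\in\{1,\dots,P\}$ with $P\mid r+2a$, and put
$$(M_1,M_2,M_3)=(1,\,P-2,\,-P),\qquad v=\Big(a(P-2),\ a,\ \frac{r-a(P-2)}P\Big).$$
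The $v_e$ are positive integers of size $O(r^{2/3})$. Each product $v_eM_e$ is congruent to $a(P-2)$ modulo $r$, so $T^v\in\Gamma$. Moreover
$$\sum\frac{v_e}{\epsilon_e}\le\frac{2P^2}r+\frac{\gcd(P,r)}P\le\frac13+o(1).$$

Take $\Psi=\Theta^8$, with $\Theta$ from Lemma 6.1. Its weight is $4+O(1/r)$. This is less than $\frac{13}3-7\cdot2^{-g}$ for large $r$, because $g>r/2$.

If $\gamma$ is non-separating and $\epsilon_\gamma<72$, then $\epsilon_\gamma\mid j$. Hence $r\mid jM(\gamma)$ and $\operatorname{ord}_\gamma\Psi\ge1$. Finally, $v(\Psi)=O(r^{-1/3})$. Proposition 4.4 applies for all sufficiently large $r$. ∎
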